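\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\TV}{TV}

\title{Tight Pass Bounds for Geometric LP-Type Problems with Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

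\begin{document}
\maketitle

\begin{abstract}
Symmetric Linear Programming (LP), the Minimum Volume Enclosing Ellipsoid (MVEE), and Width are basic problems on point sets in $\R^d$. When points are only inserted, one pass and polynomial space give a $\poly(d)$-approximation to all three. We determine the number of passes needed when points can also be deleted, the setting for which multipass linear sketches are designed. For inputs of polynomial aspect ratio and $s\ge\poly(d)$ bits of space, the answer is $(d/\log s)^{1/3}$, up to factors polylogarithmic in $d$. The upper bound is a multipass linear sketch that collects extreme points in Gaussian directions. The lower bound holds for all randomized streaming algorithms: a $K$-approximation in $p$ passes requires $2^{\Omega(d/(p^3\log(Kd)))}/\poly(d)$ bits. Deletions therefore raise the pass complexity of these problems from one to polynomial in the dimension, and this persists when both the space and the approximation factor are $2^{d^{0.3}}$.
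\end{abstract}

\section{Introduction}

Many optimization problems on a point set depend only on its convex hull. Linear programming and the Minimum Volume Enclosing Ellipsoid (MVEE) problem are two standard examples, and both belong to the class of LP-type problems of Sharir and Welzl~\cite{SW92}. They arise in $\ell_\infty$ regression, experimental design, and outlier detection. Even a coarse solution is useful, since an ellipsoid that matches the hull up to a factor of $\poly(d)$ gives a change of coordinates in which the data is well conditioned.

For large inputs, such coarse solutions are cheap as long as the data only grows. Woodruff and Yasuda~\cite{WY22} and Makarychev, Manoj, and Ovsiankin~\cite{MMO22,MMO24} approximate the hull within a polynomial factor using one pass and polynomial space. These algorithms ignore a point when the current summary already accounts for it. That decision cannot be reversed if the points behind the summary are later removed.

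Linear sketches are the usual remedy. A linear sketch stores a linear function of the vector of point multiplicities, so a deletion exactly cancels an insertion. \c{C}ekirge, Gay, and Woodruff~\cite{CGW25} showed that by choosing a new sketch in each pass, one can solve LP-type problems in the presence of deletions, with a pass count that is polynomial in $d$ and independent of the number of points. Their lower bounds concern a single pass. This leaves a basic question about the model. Can a few adaptive sketches make up for deletions, or are polynomially many passes needed even for problems that otherwise take one?

\subsection{Our Contributions}

We show that polynomially many passes are needed, and we find the exponent.

Let $B$ be the Euclidean unit ball and let $X=B\cap\frac1\Delta\Z^d$. The input is a stream of at most $n$ insertions and deletions of points of $X$ in which no multiplicity becomes negative. This is the \emph{strict turnstile} model. Let $P$ be the set of points with positive multiplicity at the end, and write
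\[
h_P(u)=\max_{x\in P}|\ip ux| .
\]
We call $P$ \emph{$\eps$-fat} if $h_P(u)\ge\eps\norm u$ for all $u$, that is, if $\conv(\pm P)\supseteq\eps B$. Thus $1/\eps$ bounds the aspect ratio. We consider the following problems.
\begin{itemize}
\item \textbf{Symmetric LP}: Given $c\in\R^d$, maximize $\ip cu$ subject to $-1\le\ip xu\le1$ for all $x\in P$.
\item \textbf{MVEE}: Minimize $(\mathrm{vol}(\mathcal F)/\mathrm{vol}(B))^{1/d}$ over origin-centered ellipsoids $\mathcal F\supseteq P$.
\item \textbf{Width}: Minimize $h_P(u)$ over unit vectors $u$.
\end{itemize}
A \emph{$K$-approximation} is a number between the optimal value and $K$ times that value. A \emph{$K$-coreset} is a subset $C\subseteq P$ with $h_P\le K\cdot h_C$. It yields a $K$-approximation to all three problems.

\begin{tcolorbox}[sharp corners=all,colback=white,boxrule=0.4pt]
\begin{theorem}\label{thm:upper}
For any $\sigma\in[1,d]$ and $\eps\in(0,1/2]$, there is a multipass linear sketch that, with probability at least $0.9$, computes an $O(d^{3/2}\sqrt{\log(d/\eps)})$-coreset of an $\eps$-fat input. It takes
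\[
O\bigl((d/\sigma)^{1/3}\log(d/\eps)\bigr)
\]
passes and $e^{\sigma}\cdot\poly(d,\log(n\Delta/\eps))$ bits of space.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following holds. Let $d\ge2$, $K\ge1$, $\eps=(12Kd)^{-4}$, and $\Delta\ge\sqrt d/\eps$. Any $p$-pass strict turnstile algorithm that, with probability at least $2/3$, gives a $K$-approximation to Symmetric LP, MVEE, or Width on $\eps$-fat inputs uses at least
\[
\frac{c_0}{d^4}\exp\Bigl(\frac{c_0\,d}{p^3\log(Kd)}\Bigr)
\]
bits of space. This holds for streams of length $2^{O(pd\log\Delta)}$ in which all insertions precede all deletions.
\end{theorem}
\end{tcolorbox}

Theorem~\ref{thm:lower} does not assume that the algorithm is linear, and it allows free random bits and unlimited computation. Choosing $\sigma=\Theta(\log s)$ in Theorem~\ref{thm:upper}, the two results meet.

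\begin{corollary}\label{cor:tight}
Let $K=d^a$ for a constant $a\ge2$, let $1/\eps$ and $\Delta$ be sufficiently large polynomials in $d$, and let $n=2^{d^2}$. For every space bound $s$ between a sufficiently large polynomial in $d$ and $2^d$, the optimal number of passes $p$ for a $K$-approximation to each of the three problems satisfies
\[
\Omega\Bigl(\frac1{\log^{1/3}d}\Bigr)\ \le\ \frac{p}{(d/\log s)^{1/3}}\ \le\ O(\log d).
\]
\end{corollary}

Table~\ref{tab:results} places these bounds next to earlier ones.

\begin{table}[h]
\centering
\caption{Pass Complexity with Polynomial Space and $\eps=1/\poly(d)$}
\label{tab:results}
\medskip
\begin{tabular}{lllll}
\hline
\textbf{Model} & \textbf{Problem} & \textbf{Ref.} & \textbf{Approximation} & \textbf{Passes}\\
\hline
Insertions only & All three & \cite{WY22,MMO22} & $\tilde O(\sqrt d)$ & $1$\\
Strict turnstile & Bounded LP & \cite{CGW25} & additive $1/\poly(d)$ & $O(d^2\log d)$\\
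Strict turnstile & All three & Greedy (Section~\ref{sec:alg}) & $\tilde O(\sqrt d)$ & $O(d\log d)$\\
Strict turnstile & All three & Theorem~\ref{thm:upper} & $\tilde O(d^{3/2})$ & $O(d^{1/3}\log^{2/3}d)$\\
Strict turnstile & All three & Theorem~\ref{thm:lower} & any $\poly(d)$ & $\Omega(d^{1/3}/\log^{2/3}d)$\\
\hline
\end{tabular}
\end{table}

The first and last rows separate insertion-only streams from streams with deletions by a polynomial number of passes. The separation is robust. For example, with $d^{0.1}$ passes, even a $2^{d^{0.3}}$-approximation requires $2^{\Omega(d^{0.4})}$ bits. Without deletions, one pass and $\poly(d)$ bits give a $\poly(d)$-approximation on the same point sets.

Symmetric LP on a fat input is, after scaling, a bounded LP in the sense of~\cite{CGW25}. So the polynomial dependence on $d$ in their pass count cannot be removed, even if high accuracy is replaced by an arbitrary polynomial factor. Our algorithm takes fewer passes than theirs but gives only a coarse approximation, so it does not replace theirs at high accuracy.

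Two limitations should be stated. First, our bounds match up to polylogarithmic factors only when $\log(1/\eps)$ is polylogarithmic in $d$. We do not determine the dependence on much smaller $\eps$. Second, as in~\cite{CGW25}, we place no polynomial bound on the number of points, and our hard instances have exponentially many. A very large number is unavoidable, since random sampling finds a $\poly(d)$-coreset in $O(\log|P|)$ passes. The length of our streams still has only $\poly(d)$ bits, so measuring space in words does not weaken the lower bound.

\subsection{Related Work}

Multipass algorithms for linear programming go back to Chan and Chen~\cite{CC07}. Assadi, Karpov, and Zhang~\cite{AKZ19} adapted Clarkson's method~\cite{C95} to LP-type problems in streams, and~\cite{CGW25} implemented this approach with linear sketches. For insertion-only streams, an interior point method gives $\tilde O(\sqrt d\log(1/\eps))$ passes~\cite{LSZZZ23}. Lower bounds that use only insertions, such as those of~\cite{AKZ19}, cannot apply at our approximation factors, because one pass then suffices.

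In fixed dimension, deletions do not force extra passes. Andoni and Nguy\~{\^e}n~\cite{AN12} approximate planar width in one pass, and Chan~\cite{C16} maintains $\eps$-kernels. In high dimension, recent work shows that deletions make the diameter hard in one pass. Khanna, Padaki, Singal, and Waingarten~\cite{KPSW25} proved a polynomial space lower bound for general metrics. Padaki, Singal, and Waingarten~\cite{PSW26} proved a near-optimal bound for Euclidean space, and Giliberti and Hajiaghayi~\cite{GH26} obtained a polynomial bound on streams of linear length. This hardness disappears with a second pass, in which one can measure distances from a sampled point. The closest multipass separation that we know is for graphs: an $O(1)$-approximate matching takes one semi-streaming pass without deletions, and doubly logarithmically many with them~\cite{ABKNS25}.

Several ingredients of our proofs have earlier sources. The rule by which we admit points to the coreset, and its determinant analysis, follow~\cite{WY22}. The connection between deletions and index coding appears in~\cite{KPSW25}, and submodularity of entropy is a standard tool for index coding~\cite{BKL13}. Round elimination is due to~\cite{MNSW98}. The exponent $1/3$ also occurs in oracle lower bounds for parallel convex optimization~\cite{N94,BJLLS19}, where hidden random directions are likewise discovered one round at a time. We do not use the reductions from turnstile algorithms to linear sketches~\cite{LNW14,AHLW16}.

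\section{Preliminaries}

For a positive definite matrix $H$, we write $\norm x_H=\sqrt{x^THx}$. We write $\cN(0,\Sigma)$ for the centered Gaussian with covariance $\Sigma$, and $\TV$ for total variation distance. Entropy is measured in bits.

\paragraph*{$\ell_0$ Sampler}
There is a linear sketch of the multiplicity vector that returns a point with nonzero multiplicity, or reports that there is none. It fails with probability at most $\zeta$ and uses $\poly(\log(n|X|/\zeta))$ bits~\cite{JST11}. It can be restricted to any subset of $X$ fixed before the pass.

\paragraph*{Gaussian Width}
For positive definite $H$, let $w(H)=\E\,h_P(u)$, where $u\sim\cN(0,H^{-1})$. Since $h_P$ is convex, Jensen's inequality shows that its mean under $\cN(0,\Sigma)$ is monotone in $\Sigma$. Also, $\E|\ip ux|=\sqrt{2/\pi}\,\norm x_{H^{-1}}$. Therefore
\begin{equation}\label{eq:width}
H'\succeq\theta^2H\ \Longrightarrow\ w(H')\le w(H)/\theta,
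\qquad\text{and}\qquad
\norm x_{H^{-1}}\le2w(H)\ \text{ for all }x\in P.
\end{equation}

\paragraph*{Spherical Caps}
If $y$ is uniform on the unit sphere of $\R^D$, then $\Pr[\ip yv>\gamma\norm v]\le e^{-D\gamma^2/2}$ for every fixed $v$ and $\gamma\in(0,1)$~\cite[Lemma 2.2]{B97}.

\paragraph*{Correlated Sampling}
Suppose two players hold distributions $\mu$ and $\mu'$ on a finite set. Using public randomness and no communication, they can each draw a sample from their own distribution so that the samples differ with probability at most $2\TV(\mu,\mu')$~\cite{H09}.

\paragraph*{Polymatroids}
A \emph{polymatroid} on $X$ is a monotone submodular function $r:2^X\to\R$ with $r(\emptyset)=0$. We write $r(A\mid A')=r(A\cup A')-r(A')$. This quantity is monotone and subadditive in $A$ and nonincreasing in $A'$. It satisfies the triangle inequality
\begin{equation}\label{eq:triangle}
r(A\mid A'')\le r(A\mid A'\cup A'')+r(A'\mid A'')\le r(A\mid A')+r(A'\mid A'').
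\end{equation}
We use two standard facts.

\begin{lemma}\label{lem:entropy}
Let $a$ be uniform in $\{0,\dots,Q-1\}^X$ and let $M$ be a function with $s$-bit values. Then the conditional entropy $r(A)=\mathsf H(M(a)\mid a_{X\setminus A})$ is a polymatroid with $r(X)\le s$.
\end{lemma}
\begin{proof}
We have $r(\emptyset)=0$ and $r(X)=\mathsf H(M(a))\le s$. For $x\notin A$, symmetry of mutual information gives
$r(\{x\}\mid A)=\log_2Q-\mathsf H(a_x\mid M(a),a_{X\setminus(A\cup\{x\})})$.
This is nonnegative and nonincreasing in $A$.
\end{proof}

\begin{lemma}\label{lem:subsample}
Let $r$ be a polymatroid and let $A$ be a fixed set. If $A'$ is a random set with $\Pr[x\notin A']\le\eta$ for each $x\in A$, then $\E\,r(A\mid A')\le\eta\,r(X)$.
\end{lemma}
\begin{proof}
Write $A=\{x_1,\dots,x_k\}$ and $A_j=\{x_1,\dots,x_j\}$. Then
\[
r(A\mid A')=\sum_jr(\{x_j\}\mid A'\cup A_{j-1})\le\sum_j\mathbf 1[x_j\notin A']\;r(\{x_j\}\mid A_{j-1}).
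\]
The expectation of the right side is at most $\eta\,r(A)\le\eta\,r(X)$.
\end{proof}

\section{Algorithm}\label{sec:alg}

This section describes the algorithm behind Theorem~\ref{thm:upper}. Pseudocode and proofs are in Appendix~\ref{app:alg}.

The algorithm keeps a set $C\subseteq P$, a scale $\lambda$, and the matrix
\[
H=\lambda^2I+\sum_{x\in C}xx^T .
\]
A point $x$ is admitted to $C$ only if $\norm x_{H^{-1}}>1$. Each admission more than doubles $\det H$, so there are $O(d\log(d/\eps))$ admissions in total. Without deletions, one can set $\lambda=\eps/2$ and apply this rule to every point as it arrives~\cite{WY22}. With deletions, we may admit only points known to survive. The greedy solution finds one admissible point per pass with an $\ell_0$ sampler, and so takes $O(d\log(d/\eps))$ passes.

To go faster, we start with $\lambda=1$ and lower it gradually, keeping the Gaussian width $w(H)$ at most $40d$. In each pass we draw many directions from $\cN(0,H^{-1})$, find a nearly extreme point of $P$ in each direction, and offer these points for admission.

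If many points are admitted, the pass has spent a large part of the admission budget. The main step is to show that a pass with few admissions also makes progress. Suppose that only $k$ points are admitted. In coordinates where $H=I$, the extreme point for almost every Gaussian direction then lies near a subspace $V$ of dimension at most $k$. Now lower the variance of the Gaussian along $V$ by a factor of $1-\delta$, where $\delta^2k\le\sigma$. The two Gaussians have $\chi^2$-divergence at most $e^\sigma$, so the extreme points still lie near $V$. It follows that the width drops by a factor of $1-\Omega(\delta)$, and we can afford to lower $\lambda$ by such a factor.

Each pass thus either admits more than $\sigma/\delta^2$ points or shrinks $\lambda$ by a factor of $1-\Omega(\delta)$. The number of passes is $O((d\delta^2/\sigma+1/\delta)\log(d/\eps))$, and we take $\delta\approx(\sigma/d)^{1/3}$.

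\subsection{Finding Extreme Points with Deletions}

For a direction $u$, we divide $X$ into buckets according to the value of $|\ip ux|$ and keep one $\ell_0$ sampler per bucket. The highest nonempty bucket supplies a nearly extreme point. By~\eqref{eq:width}, the bound on $w(H)$ confines the surviving points to polynomially many buckets, and all higher buckets can be ignored.

\subsection{Approximation Guarantees for Various Problems}

A $K$-coreset satisfies $\conv(\pm C)\subseteq\conv(\pm P)\subseteq K\conv(\pm C)$. Each of our three optimal values is a monotone function of this hull, homogeneous of degree $1$ or $-1$. Its value on $C$ is therefore within a factor of $K$ of its value on $P$. The same coreset serves every LP objective $c$. Since each pass computes a linear sketch, the algorithm also runs in the coordinator model with one round per pass.

\section{Lower Bound}\label{sec:lb}

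The proof of Theorem~\ref{thm:lower} has an information-theoretic part and a geometric part. They are connected by the following notion, which says that each set in a sequence hides all later sets from any short summary.

\begin{definition}
Independent random subsets $G_1,\dots,G_{m+1}$ of a finite set $X$ form an \emph{$\eta$-masking chain} if, for every $i\le m$ and every polymatroid $r$ on $X$,
\[
\E\;r(G_{i+1}\cup\dots\cup G_{m+1}\mid G_i)\le\eta\,r(X).
\]
For such a chain, let $P^0=G_1\cup\dots\cup G_m$ and $P^1=P^0\cup G_{m+1}$.
\end{definition}

We use a two-party game. Alice and Bob hold vectors $\alpha,\beta\in\Z^X$ with entries of absolute value at most $Q$, which we call the \emph{range}. The pair \emph{represents} a set $P$ if $\alpha+\beta$ is nonnegative and has support $P$. The players share randomness and alternate messages, and Bob outputs a bit. For a protocol $\Pi$ and a bit $b$, let $\err(\Pi,P,b)$ be the largest probability that the output differs from $b$, over all pairs within the range that represent $P$.

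\begin{theorem}\label{thm:rounds}
Let $G_1,\dots,G_{m+1}$ be an $\eta$-masking chain and let $b$ be an independent uniform bit. Suppose that $\Pi$ has range $(100m|X|)^m$, sends $m$ messages of $s$ bits each, and satisfies $\E\,\err(\Pi,P^b,b)\le0.35$. Then $s\ge1/(600m^2\eta)$.
\end{theorem}

The proof removes one message and one set at a time. After the speaker's input is rerandomized on $G_1$, the distribution of her message hardly depends on the coordinates in the later sets. Outside those sets, the listener knows her input. So the players can sample the message without communicating. This argument uses no geometry and applies to any turnstile problem that depends only on the support.

For the geometric part, split the coordinates into \emph{layers}, $\R^d=U_0\oplus\dots\oplus U_t$, where $U_0,\dots,U_{t-1}$ have dimension $D$ and $U_t$ has dimension at least $D$. Let $x_a$ be the component of $x$ in $U_a$, and define
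\[
q(x)=\sum_{a=0}^t4^a\norm{x_a}^2,\qquad\cE=\{x:q(x)\le1\}.
\]
The ellipsoid $\cE$ contains unit vectors, yet it lies within distance $2^{-t}$ of a subspace of dimension $tD$. For $A\subseteq\R^d$, let $[A]\subseteq X$ be the set obtained from $A\cap B$ by rounding each coordinate toward zero to a multiple of $1/\Delta$. We show that a randomly rotated copy of $\cE$ hides a slightly smaller copy in any relative orientation.

\begin{theorem}\label{thm:ellipsoid}
Let $\gamma\in(0,1)$ be such that $2/\gamma$ is an integer, and let $O$ be a Haar-random orthogonal matrix. For every polymatroid $r$ on $X$, every orthogonal matrix $R$, and every $\rho>0$,
\[
\E\;r\bigl([\rho\,OR\cE]\bigm|[\rho\,e^{8t\gamma}\,O\cE]\bigr)\ \le\ \frac{4t^2}{\gamma}\,e^{-D\gamma^2/2}\;r(X).
\]
\end{theorem}

Lemma~\ref{lem:subsample} does not give this directly, since the two ellipsoids typically share only a tiny fraction of their points. We instead move one ellipsoid to the other in small steps, each mixing only adjacent layers. The current ellipsoid does not reveal the direction of the next step. Each of its points therefore moves almost tangentially to a level set of $q$, and a very small enlargement keeps it inside with high probability. The layers let us reach a thickness of $2^{-t}$ while only ever mixing axes whose lengths differ by a factor of $2$.

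The hard instance is a union of $m=2p-1$ independently rotated ellipsoids of slowly decreasing size, with or without a rotated cross-polytope. The union is thin without the cross-polytope as long as $mtD\le d/2$. Keeping the last set large requires $\gamma\approx1/m$, and masking requires $D\gamma^2\gtrsim\log s$. Together these give $d\approx m^3t\log s$. The full proofs are in Appendix~\ref{app:lb}.

\appendix

\section{Algorithm Specifics}\label{app:alg}

We use the parameters
\[
W=40d,\qquad\delta=\tfrac12(\sigma/d)^{1/3},\qquad\lambda_0=\frac{\eps}{4W},\qquad\xi=e^{-\sigma}W^{-4},\qquad N=\Bigl\lceil\frac{100\,TL}{\xi}\Bigr\rceil,
\]
where $L$ and $T$ are the bounds in Claim~\ref{clm:count}, which do not depend on $N$. Note that $1/(2\sqrt d)\le\delta\le1/2$.

\begin{algorithm}[H]
\DontPrintSemicolon
$C\leftarrow\emptyset$, $\lambda\leftarrow1$\;
\While{$\lambda>\lambda_0$}{
  $H\leftarrow\lambda^2I+\sum_{x\in C}xx^T$, and $H'\leftarrow H$\;
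  Draw $u_1,\dots,u_N\sim\cN(0,H^{-1})$ independently\;
  In one pass, find $x_j\in P$ with $|\ip{u_j}{x_j}|\ge h_P(u_j)-1$ for each $j$\label{line:extreme}\;
  \For{$j=1,\dots,N$}{
    \lIf{$\norm{x_j}_{H'^{-1}}>1$}{add $x_j$ to $C$ and set $H'\leftarrow H'+x_jx_j^T$}
  }
  \lIf{at most $\sigma/\delta^2$ points were added in this iteration}{$\lambda\leftarrow(1-\delta/4)\lambda$}
}
\Return{$C$}
\caption{A Coreset in the Strict Turnstile Model}
\label{alg:main}
\end{algorithm}

\medskip
We first analyze an \emph{ideal run}, in which line~\ref{line:extreme} always succeeds and each $x_j$ is determined by the stream, $H$, $u_j$, and its own fresh randomness. Section~\ref{app:impl} implements that line.

\subsection{Algorithm Iteration Count}

\begin{claim}\label{clm:count}
Algorithm~\ref{alg:main} adds at most $L=O(d\log(d/\eps))$ points to $C$ and takes at most $T=O((d/\sigma)^{1/3}\log(d/\eps))$ iterations.
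\end{claim}
\begin{proof}
Consider $\Phi=\det(I+\lambda^{-2}\sum_{x\in C}xx^T)$, which is initially $1$. Adding $x_j$ multiplies $\Phi$ by $1+\norm{x_j}_{H'^{-1}}^2>2$, and lowering $\lambda$ does not decrease $\Phi$. Points are added only while $\lambda>\lambda_0$, and they have norm at most $1$. Hence $2^{|C|}\le(1+|C|/\lambda_0^2)^d$, which gives the bound $L$.

At most $L\delta^2/\sigma$ iterations leave $\lambda$ unchanged, and at most $1+(4/\delta)\ln(1/\lambda_0)$ iterations lower it. Both quantities are $O((d/\sigma)^{1/3}\log(d/\eps))$.
\end{proof}

\subsection{Maintaining the Gaussian Width}

Say that a matrix $H'$ \emph{covers} a direction $u$ if some $x\in P$ satisfies both $|\ip ux|\ge h_P(u)-1$ and $\norm x_{H'^{-1}}\le1$.

\begin{claim}\label{clm:cover}
Fix the state at the start of an iteration of the ideal run. With probability at least $1-1/(100T)$, the directions not covered by the final matrix $H'$ of that iteration have measure at most $\xi$ under $\cN(0,H^{-1})$.
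\end{claim}
\begin{proof}
Let $\xi_j$ be the measure of the uncovered directions after $x_1,\dots,x_j$ have been processed. Since $H'$ only grows, $\xi_0\ge\xi_1\ge\dots\ge\xi_N$. The direction $u_j$ is independent of the matrix against which $x_j$ is tested. If that matrix does not cover $u_j$, then $x_j$ is added. Therefore $L\ge\sum_{j=1}^N\E\,\xi_{j-1}\ge N\,\E\,\xi_N$. Markov's inequality gives $\Pr[\xi_N>\xi]\le L/(N\xi)\le1/(100T)$.
\end{proof}

\begin{lemma}\label{lem:drop}
Suppose that $w(H)\le W$, that $H'-H$ is positive semidefinite of rank at most $\sigma/\delta^2$, and that $H'$ covers $u\sim\cN(0,H^{-1})$ with probability at least $1-\xi$. Then $w(H')\le(1-\delta/4)W$.
\end{lemma}
\begin{proof}
Replace each point $x$ by $H^{-1/2}x$, so that $H=I$. Let $V$ be the span of the eigenvectors of $H'$ with eigenvalue at least $2$, and let $k=\dim V\le\sigma/\delta^2$. Write $u=u_V+u_\perp$ for the decomposition along $V$ and $V^\perp$. For $g\sim\cN(0,I)$, put
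\[
g'=\sqrt{1-\delta}\;g_V+g_\perp .
\]
The eigenvalues of $H'^{-1}$ are at most $1/2\le1-\delta$ on $V$ and at most $1$ on $V^\perp$. So the covariance of $g'$ dominates $H'^{-1}$, and $w(H')\le\E\,h_P(g')$.

We first show that $g'$ is rarely uncovered. Let $\varphi$ be the density of $g'$ with respect to $\cN(0,I)$. A Gaussian integral in each coordinate of $V$ gives
\[
\E\,\varphi(g)^2=(1-\delta^2)^{-k/2}\le e^{\delta^2k}\le e^\sigma .
\]
By Cauchy--Schwarz, $g'$ is uncovered with probability at most $\sqrt{\xi e^\sigma}=W^{-2}$.

Suppose that $u$ is covered, with witness $x$. The eigenvalues of $H'$ on $V^\perp$ are below $2$, so $\norm{x_\perp}\le\sqrt2$. Hence
\[
h_P(u)\le1+|\ip{u_V}x|+|\ip{u_\perp}{x_\perp}|\le1+h_P(u_V)+\sqrt2\,\norm u .
\]
For uncovered $u$, we use the bound $h_P(u)\le2W\norm u$, which follows from~\eqref{eq:width}. Since $\E\norm{g'}^2\le d$, a second application of Cauchy--Schwarz gives
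\[
\E\,h_P(g')\le1+\sqrt{1-\delta}\;\E\,h_P(g_V)+\sqrt{2d}+2W\sqrt d\cdot W^{-1}\le(1-\delta/2)W+5\sqrt d .
\]
Here we used $\E\,h_P(g_V)\le\E\,h_P(g)\le W$. Finally, $\delta W/4\ge5\sqrt d$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:impl}

\begin{proof}
Consider the ideal run. With probability at least $0.99$, the event of Claim~\ref{clm:cover} holds in every iteration. We show that in this case $w(H)\le W$ throughout, where $H=\lambda^2I+\sum_{x\in C}xx^T$.

Initially $w(I)\le\sqrt d$. If an iteration leaves $\lambda$ unchanged, then the next matrix is $H'\succeq H$, and the width does not increase. Otherwise Lemma~\ref{lem:drop} gives $w(H')\le(1-\delta/4)W$. The next matrix dominates $(1-\delta/4)^2H'$, so by~\eqref{eq:width} its width is at most $W$.

At termination $\lambda\le\lambda_0$, so~\eqref{eq:width} gives, for every $u$,
\[
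h_P(u)\le2W\norm u_H\le2W\bigl(\sqrt{|C|}\,h_C(u)+\lambda_0\norm u\bigr)\le2W\sqrt L\,h_C(u)+\frac\eps2\norm u .
\]
Since $P$ is $\eps$-fat, the last term is at most $h_P(u)/2$. Thus $C$ is a $4W\sqrt L$-coreset, and $4W\sqrt L=O(d^{3/2}\sqrt{\log(d/\eps)})$.

It remains to implement line~\ref{line:extreme}. We store a rounded vector $\tilde u_j$ with $\norm{\tilde u_j-u_j}\le1/4$, and assign $x\in X$ to bucket $\lfloor2|\ip{\tilde u_j}x|\rfloor$. Any point of $P$ in the highest bucket that meets $P$ is a valid choice of $x_j$, because the bucket width costs at most $1/2$ and the rounding costs at most $2\cdot\frac14$. While $w(H)\le W$, every point of $P$ has bucket index at most $4W\norm{u_j}_H+1$. We keep an independent $\ell_0$ sampler for each bucket up to this index.

Since $\E\norm{u_j}_H\le\sqrt d$, we may abort whenever $\sum_j\norm{u_j}_H>100TN\sqrt d$. Over all iterations, this happens with probability at most $0.01$. The number of samplers is then $e^\sigma\poly(d,\log(1/\eps))$, and we choose their failure probabilities to sum to at most $0.01$. Each sampler and each $\tilde u_j$ takes $\poly(d,\log(n\Delta/\eps))$ bits.

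Define the ideal run to use the samplers' answer when it is valid, and an exact maximizer otherwise. With probability at least $0.97$, the ideal run maintains $w(H)\le W$, there is no abort, and no sampler fails. The actual run then coincides with it.
\end{proof}

\section{Lower Bound Proofs}\label{app:lb}

\subsection{Proof of Theorem~\ref{thm:rounds}}

\begin{proof}
For $1\le i\le m+1$, let $P_i^0=G_i\cup\dots\cup G_m$, let $P_i^1=P_i^0\cup G_{m+1}$, and let $Q_i=(100m|X|)^{m+1-i}$. In particular, $P^0_{m+1}=\emptyset$ and $Q_{m+1}=1$. Starting from $\Pi_1=\Pi$, we construct protocols $\Pi_i$ with range $Q_i$ and $m+1-i$ messages of $s$ bits. We show that their errors $e_i=\E\,\err(\Pi_i,P_i^b,b)$ satisfy
\begin{equation}\label{eq:step}
e_{i+1}\le e_i+\frac1{50m}+3\sqrt{\eta s}.
\end{equation}

This suffices. The protocol $\Pi_{m+1}$ has no communication. The set $P^b_{m+1}$ can be represented by giving its indicator vector to Alice and $0$ to Bob, and then Bob's output is independent of $b$. So $e_{m+1}\ge1/2$. Summing~\eqref{eq:step} gives $3m\sqrt{\eta s}\ge0.5-0.35-0.02$, and hence $s\ge1/(600m^2\eta)$.

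\paragraph*{The Protocol $\Pi_{i+1}$}
Write $Q=Q_i$ and $Q'=Q_{i+1}$. Assume that Alice speaks first in $\Pi_i$. If Bob does, exchange their roles in the steps below. Let $\omega$ be the public randomness of $\Pi_i$, and let $M_\omega(\alpha)$ be Alice's first message on input $\alpha$.

On inputs $(\alpha',\beta')$ within range $Q'$, the players do the following.
\begin{enumerate}
\item They publicly and independently draw $\omega$, a set $G$ distributed as $G_i$, and a uniform vector $z\in\{0,\dots,Q-1\}^X$.
\item Alice computes $v=(z+\alpha')\bmod Q$, and Bob computes $v'=(z-\beta')\bmod Q$.
\item For a vector $y$, let $\mu_y$ be the distribution of $M_\omega(a)$, where $a\in\{0,\dots,Q-1\}^X$ agrees with $y$ outside $G$ and is uniform on $G$. By correlated sampling, Alice draws $\mathsf m\sim\mu_v$ and Bob draws $\mathsf m'\sim\mu_{v'}$.
\item Alice draws $\alpha$ uniformly among the vectors in $\{0,\dots,Q-1\}^X$ that agree with $v$ outside $G$ and satisfy $M_\omega(\alpha)=\mathsf m$. Bob sets $\beta=-v'$ outside $G$ and $\beta=1$ on $G$.
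\item They run $\Pi_i$ on $(\alpha,\beta)$ with randomness $\omega$, starting from its second message. Bob acts as though the first message were $\mathsf m'$.
\end{enumerate}
All random choices can be made with public coins. The new protocol has one message fewer than $\Pi_i$.

\paragraph*{The Constructed Input}
Fix a set $P'$ and a pair $(\alpha',\beta')$ that represents it. Except with probability $2|X|Q'/Q=1/(50m)$, every entry of $z$ lies in $[Q',Q-1-Q']$, so that the reductions modulo $Q$ have no effect. In that case $\alpha+\beta$ equals $\alpha'+\beta'$ outside $G$ and is positive on $G$. So $(\alpha,\beta)$ is within range $Q$ and represents $G\cup P'$.

Now fix $G$ and $z$, which determine $\beta$. For every value of $\omega$, steps 3 and 4 together make $\alpha$ uniform among the vectors that agree with $v$ outside $G$. Thus $(\alpha,\beta)$ is independent of $\omega$. For $z$ as above, a full execution of $\Pi_i$ on $(\alpha,\beta)$ with randomness $\omega$ therefore errs with probability at most $\err(\Pi_i,G\cup P',b)$. The simulation agrees with this execution whenever $\mathsf m=\mathsf m'$.

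\paragraph*{Agreement on the First Message}
Fix $\omega$ and $G$, and let $r_\omega$ be the polymatroid of Lemma~\ref{lem:entropy} for the function $M_\omega$. Over the choice of $z$, each of $v$ and $v'$ is uniform, and they agree outside $P'$. Let $\nu$ be the distribution of $M_\omega(a)$, where $a$ agrees with $v$ outside $G\cup P'$ and is uniform on $G\cup P'$. The vector $v'$ defines the same $\nu$. The expected Kullback--Leibler divergence is a conditional mutual information:
\[
\E_z\,\mathrm{KL}(\mu_v\,\Vert\,\nu)=\E_z\,\mathrm{KL}(\mu_{v'}\,\Vert\,\nu)=r_\omega(G\cup P')-r_\omega(G)=r_\omega(P'\mid G).
\]
By the triangle inequality for $\TV$, Pinsker's inequality, and Jensen's inequality,
\[
\Pr[\mathsf m\ne\mathsf m'\mid\omega,G]\le2\,\E_z\TV(\mu_v,\mu_{v'})\le4\sqrt{\tfrac{\ln2}2\,r_\omega(P'\mid G)}\le3\sqrt{r_\omega(P'\mid G)}.
\]

None of these bounds depends on which pair represents $P'$. Therefore
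\[
\err(\Pi_{i+1},P',b)\le\E_G\,\err(\Pi_i,G\cup P',b)+\frac1{50m}+3\,\E_{\omega,G}\sqrt{r_\omega(P'\mid G)}.
\]
Take $P'=P^b_{i+1}$ and average. The string $\omega$ is independent of $G,G_{i+1},\dots,G_{m+1}$, so the masking property applies to each $r_\omega$. By Jensen's inequality, the last term averages to at most $3\sqrt{\eta s}$. This proves~\eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ellipsoid}}

Say that an orthogonal matrix $R$ has \emph{cost} $(\theta,\eta)$ if, for every polymatroid $r$ and every $\rho>0$,
\[
\E_O\;r\bigl([\rho\,OR\cE]\bigm|[\rho\,e^\theta O\cE]\bigr)\le\eta\,r(X).
\]
Let $\Gamma$ be the group of orthogonal matrices that preserve every layer. Its elements preserve $\cE$, so they have cost $(0,0)$.

\begin{claim}\label{clm:add}
If $R_1$ and $R_2$ have costs $(\theta_1,\eta_1)$ and $(\theta_2,\eta_2)$, then $R_1R_2$ has cost $(\theta_1+\theta_2,\eta_1+\eta_2)$.
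\end{claim}
\begin{proof}
Apply~\eqref{eq:triangle} with the middle set $[\rho\,e^{\theta_2}OR_1\cE]$, and use that $OR_1$ is Haar distributed.
\end{proof}

\begin{claim}\label{clm:local}
Let $S$ be Haar-random in $\Gamma$. If $\Pr[q(RSx)>e^{2\theta}]\le\eta$ for every $x\in\cE$, then $R$ has cost $(\theta,\eta)$.
\end{claim}
\begin{proof}
We may write $O=O'S^{-1}R^{-1}$, where $O'$ is Haar distributed and independent of $S$. Condition on $O'$. The first set is $[\rho\,OR\cE]=[\rho\,O'\cE]$, which is now fixed. Each of its elements is the rounding of a point $\rho\,O'x\in B$ with $x\in\cE$. This point lies in $\rho\,e^\theta O\cE$ exactly when $q(RSx)\le e^{2\theta}$. So each element of the first set belongs to the second with probability at least $1-\eta$, and Lemma~\ref{lem:subsample} applies.
\end{proof}

Let $\mathcal A\subseteq\{0,\dots,t-1\}$ be such that the pairs $\{a,a+1\}$ for $a\in\mathcal A$ are disjoint. A \emph{stage} is an orthogonal matrix that, for some such $\mathcal A$, preserves $U_a\oplus U_{a+1}$ for each $a\in\mathcal A$ and is the identity on the remaining layers.

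\begin{lemma}\label{lem:stage}
Every stage has cost $\bigl(4\gamma,\ (2t/\gamma)\,e^{-D\gamma^2/2}\bigr)$.
\end{lemma}
\begin{proof}
Apply the CS decomposition~\cite[Section 2.5]{GVL13} on each space $U_a\oplus U_{a+1}$ with $a\in\mathcal A$. It writes the stage as $S_1JS_2$ with $S_1,S_2\in\Gamma$. For each $a\in\mathcal A$ and $l\le D$, the matrix $J$ rotates the plane spanned by the $l$-th basis vectors of $U_a$ and $U_{a+1}$ through an angle in $[0,\pi/2]$. It fixes all other basis vectors.

Divide every angle by $2/\gamma$. This gives $J=J_0^{2/\gamma}$, where the angles of $J_0$ are at most $\tau=\pi\gamma/4\le\gamma$. Fix $x\in\cE$, let $S$ be Haar-random in $\Gamma$, and put $y=Sx$ and $y'=J_0y$. The components $y_a$ are independent and uniform on spheres of radii $\norm{x_a}$.

Fix $a\in\mathcal A$, and let $\tau_1,\dots,\tau_D$ be the corresponding angles of $J_0$. Then
\begin{align*}
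\norm{y'_{a+1}}^2-\norm{y_{a+1}}^2
&=\sum_{l=1}^D\Bigl(\sin^2\!\tau_l\,(y_{a,l}^2-y_{a+1,l}^2)+\sin(2\tau_l)\,y_{a,l}\,y_{a+1,l}\Bigr)\\
&\le\tau^2\norm{x_a}^2+\ip{y_a}{v},
\end{align*}
where $v_l=\sin(2\tau_l)\,y_{a+1,l}$. The vector $v$ is independent of $y_a$ and has norm at most $2\tau\norm{x_{a+1}}$. By the cap bound, $\ip{y_a}v\le2\gamma\tau\norm{x_a}\norm{x_{a+1}}$, except with probability $e^{-D\gamma^2/2}$.

The matrix $J_0$ preserves $\norm{y_a}^2+\norm{y_{a+1}}^2$ for each $a\in\mathcal A$. So, except with probability $te^{-D\gamma^2/2}$,
\begin{align*}
q(y')-q(y)&=\sum_{a\in\mathcal A}3\cdot4^a\bigl(\norm{y'_{a+1}}^2-\norm{y_{a+1}}^2\bigr)\\
&\le\sum_{a\in\mathcal A}\Bigl(3\tau^2\,4^a\norm{x_a}^2+3\gamma\tau\,(2^a\norm{x_a})(2^{a+1}\norm{x_{a+1}})\Bigr)\\
&\le(3\tau^2+1.5\gamma\tau)\,q(x)\ \le\ 4.5\gamma\tau .
\end{align*}
The third line uses the AM--GM inequality and the disjointness of the pairs. Since $q(y)\le1$, Claim~\ref{clm:local} shows that $J_0$ has cost $(2.25\gamma\tau,\ te^{-D\gamma^2/2})$. The lemma follows from Claim~\ref{clm:add}, as $(2/\gamma)\cdot2.25\gamma\tau=9\pi\gamma/8\le4\gamma$.
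\end{proof}

\begin{lemma}\label{lem:givens}
Every orthogonal matrix $R$ is a product of at most $2t$ stages and an element of $\Gamma$.
\end{lemma}
\begin{proof}
This is a block version of parallel Givens elimination~\cite{SK78}. We multiply $R$ on the left by matrices $R_{j,a}$, each acting only on $U_a\oplus U_{a+1}$. We take $j=0,\dots,t-1$ in increasing order and, for each $j$, we take $a=t-1,\dots,j$ in decreasing order.

Suppose that the current product preserves $U_0,\dots,U_{j-1}$, and let $V$ be its image of $U_j$. Then $V\subseteq U_j\oplus\dots\oplus U_t$ and $\dim V=D$. If $V\subseteq U_j\oplus\dots\oplus U_{a+1}$, then the projection of $V$ onto $U_a\oplus U_{a+1}$ has dimension at most $D$. We choose $R_{j,a}$ to carry this projection into $U_a$, after which the image lies in $U_j\oplus\dots\oplus U_a$. After the step $a=j$, the product also preserves $U_j$. After the last value of $j$, it belongs to $\Gamma$.

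Assign to $R_{j,a}$ the time $t-1-a+2j\in\{0,\dots,2t-2\}$. Two of these matrices act on disjoint layers, and so commute, unless their indices $a$ differ by at most $1$. In that case their times are distinct and agree with the order in which they were applied. Sorting by time therefore preserves the product, and the matrices with a common time form a stage. The inverse of a stage is a stage, which proves the lemma.
\end{proof}

By Lemmas~\ref{lem:stage} and~\ref{lem:givens} and Claim~\ref{clm:add}, every orthogonal matrix has cost $(8t\gamma,\ (4t^2/\gamma)e^{-D\gamma^2/2})$. This is Theorem~\ref{thm:ellipsoid}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Set
\[
m=2p-1,\qquad t=\lceil4\log_2(8Kd)\rceil,\qquad D=\Bigl\lfloor\frac d{2mt}\Bigr\rfloor,\qquad\gamma=\frac1{50m},\qquad\kappa=2^{-t/4}\le\frac1{8Kd}.
\]
If $D=0$, then the claimed bound is less than one bit for small $c_0$. So assume $D\ge1$, which gives $D\ge d/(4mt)$ and $mt\le d$.

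\paragraph*{The Chain}
Let $O_1,\dots,O_{m+1}$ be independent Haar-random orthogonal matrices, and let $\rho_i=e^{-8t\gamma(i-1)}$. Then $\rho_{m+1}=e^{-0.16t}\ge\kappa$. With $\mathbf e_1,\dots,\mathbf e_d$ the standard basis, define
\[
G_i=[\rho_iO_i\cE]\quad(i\le m),\qquad G_{m+1}=\bigl[\{\pm\rho_{m+1}O_{m+1}\mathbf e_l:1\le l\le d\}\bigr].
\]
Fix $i\le m$. For $i<j\le m$, we have $G_j\subseteq[\rho_{i+1}O_j\cE]$. The set $G_{m+1}$ is covered by the $d$ sets $[\rho_{i+1}O_{m+1}R_l\cE]$, where $R_l$ is a fixed orthogonal matrix that sends a unit vector of $U_0$ to $\mathbf e_l$. Each of these at most $m+d$ covering sets has the form $[\rho_{i+1}O_iR\cE]$ with $R$ independent of $O_i$. By Theorem~\ref{thm:ellipsoid} and subadditivity, $G_1,\dots,G_{m+1}$ is an $\eta$-masking chain with
\[
\eta=200\,(m+d)\,m\,t^2\,e^{-D/(5000m^2)} .
\]

\paragraph*{The Gap}
We have $\eps\le\kappa^4/2$, and rounding moves a point by at most $\sqrt d/\Delta\le\kappa^4/2$. Since $\cE\supseteq\kappa^4B$ and $\rho_1=1$, both $P^0$ and $P^1$ are $\eps$-fat.

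For every unit vector $u$, the set $G_{m+1}$ gives
\[
h_{P^1}(u)\ge\frac\kappa{\sqrt d}-\frac{\kappa^4}2\ge\frac\kappa{2\sqrt d}.
\]
On the other hand, let $F=\sum_{i\le m}O_i(U_0\oplus\dots\oplus U_{t-1})$. Then $\dim F\le mtD\le d/2$, and every point of $P^0$ lies within distance $2\kappa^4$ of $F$. We compare the optimal values.
\begin{itemize}
\item \textbf{Width}: The value is at most $2\kappa^4$ on $P^0$ and at least $\kappa/(2\sqrt d)$ on $P^1$.
\item \textbf{MVEE}: The set $P^0$ lies in the ellipsoid with semi-axes $\sqrt2$ along $F$ and $2\sqrt2\,\kappa^4$ along $F^\perp$. So the value is at most $2\kappa^2$ on $P^0$. It is at least $\kappa/(2\sqrt d)$ on $P^1$.
\item \textbf{Symmetric LP}: Take $c=\mathbf e_1$. The value is at most $2\sqrt d/\kappa$ on $P^1$. The distribution of $F$ is rotation invariant, so a random unit vector $v\in F^\perp$ is uniform on the sphere. Its first coordinate has density at most $\sqrt d/2$, so $|v_1|\ge1/(100\sqrt d)$ with probability at least $0.99$. The vectors $\pm v/(2\kappa^4)$ are feasible for $P^0$. With probability at least $0.99$, the value on $P^0$ is therefore at least $1/(200\sqrt d\,\kappa^4)$.
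\end{itemize}
Since $1/\kappa\ge8Kd$, the two bounds differ by a factor greater than $K$ in each case. Comparing a $K$-approximation with a fixed threshold thus determines $b$ from $P^b$, except on an event of probability $0.01$ in the case of LP.

\paragraph*{The Reduction}
Let $Q=(100m|X|)^m$, and let $(\alpha,\beta)$ be a pair within range $Q$ that represents a set $P$. Alice inserts each $x\in X$ exactly $Q+\alpha_x$ times, and Bob then deletes it $Q-\beta_x$ times. No multiplicity becomes negative, and the surviving set is $P$. The stream has length at most $4Q|X|=2^{O(pd\log\Delta)}$.

By exchanging memory states, the players simulate a $p$-pass algorithm with $s$ bits of space using $m$ messages of $s$ bits. On pairs that represent no set, the messages may be arbitrary $s$-bit strings. The resulting protocol satisfies $\E\,\err(\Pi,P^b,b)\le1/3+0.01<0.35$. Theorem~\ref{thm:rounds} now gives
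\[
s\ \ge\ \frac1{600m^2\eta}\ \ge\ \Omega(d^{-4})\cdot\exp\Bigl(\frac d{20000\,m^3t}\Bigr).
\]
Since $m\le2p$ and $t=O(\log(Kd))$, this is the claimed bound.
\end{proof}

\begin{note}
The sets $P^0$ and $P^1$ are symmetric about the origin. Theorem~\ref{thm:lower} therefore also holds for the versions of MVEE and Width in which the ellipsoid or slab may have any center.
\end{note}

\end{document}
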